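# An elementary proof of the optimal error bounds for regression depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao proved that maximizers of multivariate regression depth attain the minimax rates under Huber contamination in multivariate, sparse, group-sparse, reduced-rank and trace regression. His proof rests on Warren's theorem from real algebraic geometry and on the logarithm-free Vapnik–Chervonenkis inequality. We prove all five results at once, for the same estimators, with the same rates and exponential probabilities, and for arbitrary design covariance. The proof is short and uses neither tool. It consists of a dimension count for polynomials, three Gaussian estimates and one union bound.

## 1. The theorem

Write $|\cdot|$ for the Euclidean or Frobenius norm. Let $X$ be a random $m\times N$ matrix whose entries are centred and jointly Gaussian, with any covariance. Let $Z\sim N(0,I_m)$ be independent of $X$, and let $\sigma>0$. Denote by $P_\theta$ the law of $(X,Y)$, where
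$$Y=X\theta+\sigma Z.$$
The prediction seminorm on $\mathbb R^N$ is $\|u\|=(\mathbb E|Xu|^2)^{1/2}$.

Fix a parameter set $\Theta\subset\mathbb R^N$ and a direction set $\mathcal U\subset\mathbb R^N$. Assume that $\mathcal U$ is closed under multiplication by nonzero scalars and contains every nonzero difference of two points of $\Theta$. The *regression depth* [14, 12] of $a$ is
$$D(a)=\min_{u\in\mathcal U}\frac1n\#\{i:\langle X_iu,\;Y_i-X_ia\rangle\ge0\}.$$

For an integer $d\ge1$, say that $\mathcal U$ has *complexity at most $d$* if it is covered by the images of at most $e^d$ polynomial maps $\mathbb R^d\to\mathbb R^N$ of degree at most two.

**Theorem 1.** There is an absolute constant $K$ with the following property. Suppose that $\mathcal U$ has complexity at most $d$ and that
$$h:=\sqrt{d/n+\epsilon^2}\le 1/K.$$
Let $(X_i,Y_i)_{i\le n}$ be i.i.d. from $(1-\epsilon)P_\theta+\epsilon Q$, where $\theta\in\Theta$ and $Q$ is arbitrary. Then, with probability at least $1-e^{-(d+n\epsilon^2)}$, every maximizer $\hat\theta$ of $D$ over $\Theta$ satisfies
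$$\|\hat\theta-\theta\|\le K\sigma h.$$

### Gao's theorems as special cases

All references to Gao's paper [9] are to its February 2017 arXiv version. For a covariate $x\sim N(0,\Sigma)$ in $\mathbb R^p$ and a parameter $B\in\mathbb R^{p\times m}$, let $X$ be the linear map $B\mapsto B^Tx$. Then $\|B\|^2=\operatorname{Tr}(B^T\Sigma B)$.

In trace regression, $x$ is a $p_1\times p_2$ matrix with $\operatorname{vec}(x)\sim N(0,\Sigma)$, and $X$ is the map $B\mapsto\operatorname{Tr}(x^TB)$. Then $\|B\|=|\Sigma^{1/2}\operatorname{vec}(B)|$.

| Result in [9] | Parameters | Nonzero directions | $d$ |
|---|---|---|---|
| Thm 4.1, multivariate | all | all | $pm$ |
| Thm 3.2, sparse ($m=1$) | $\le s$ nonzero entries | $\le2s$ nonzero entries | $2s+\lceil2s\log(ep/s)\rceil$ |
| Thm 4.2, group sparse | $\le s$ nonzero rows | $\le2s$ nonzero rows | $2ms+\lceil2s\log(ep/s)\rceil$ |
| Thm 4.3, reduced rank | rank $\le r$ | rank $\le2r$ | $2r(p+m)$ |
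| Thm 3.5, trace | rank $\le r$ | rank $\le2r$ | $2r(p_1+p_2)$ |

To check the last column, note that the sparse direction sets are covered by $\binom ps^2\le(ep/s)^{2s}$ subspaces of dimension at most $2ms$. The matrices of rank at most $2r$ form the image of $(A_1,A_2)\mapsto A_1A_2^T$, where each factor has $2r$ columns.

Theorem 1 therefore gives Gao's prediction bounds and probabilities, with absolute constants. His other losses follow deterministically. Put $\Delta=\hat\theta-\theta$. The definition of the (restricted) eigenvalue $\kappa$, applied columnwise when $m>1$, gives $|\Delta|\le\|\Delta\|/\kappa$. In sparse regression the $\ell_1$ norm of $\Delta$ is at most $\sqrt{2s}\,|\Delta|$. In the low-rank problems its nuclear norm is at most $\sqrt{2r}\,|\Delta|$.

## 2. Previous work and what is new

Chen, Gao and Ren proved the corresponding bound for Tukey's median, together with a general minimax lower bound [5]. They also obtained the sparse and trace regression rates with a different estimator, under extra boundedness assumptions [4]. The five results in the table are due to Gao [9]. He takes the matching lower bounds from the literature, and we do not reprove them.

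Adrover and Ruiz [1] later related such inequalities to maximum bias. Diakonikolas, Gao, Kane, Pensia and Xie [7] analysed a truncated depth for scalar responses in a different contamination model. I know of no proof of the five results simpler than Gao's.

The contribution here is the proof. It makes the following replacements.

| In [9] | Here |
|---|---|
| Warren's bound on sign patterns [15] | The dimension of a space of polynomials (Lemma 2) |
| McDiarmid's inequality and the VC inequality [6], which itself needs symmetrization, Sauer's lemma, a packing bound and chaining | One union bound over a chain of Euclidean nets, written out in full |
| For each model, uniform convergence over all pairs (parameter, direction) | One one-sided bound over directions (Proposition 3), used at two radii |
| Two curvature lemmas for the population depth | Inequality (A) below |

The saving comes from asking for less. Gao proves uniform convergence of the depth under *every* distribution. The error bound only needs the true parameter to be deeper than all distant parameters in the *clean Gaussian* sample.

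Several ideas are borrowed. Chaining goes back to Kolmogorov and Dudley [8]. Plan and Vershynin [13] soften indicators before passing to a Euclidean net. Bartl and Mendelson [3] control empirical distribution functions of linear forms by chaining.

Lemma 2 combines the polynomial independence argument for few-distance sets [10, 11] with the entrywise powering used by Alon [2]. Zhang and Kileel [16] give covering bounds for polynomial images that involve the ambient dimension, and they study related norming sets in [17]. We need a bound free of both $N$ and $\Sigma$, and we prove one directly.

## 3. Proof of Theorem 1

Let $S=\{u\in\mathcal U:\|u\|=1\}$, so that $S=-S$. Almost surely, a clean $X$ vanishes on the subspace $\{u:\|u\|=0\}$, as one checks on a basis. In particular, $u\mapsto Xu$ is continuous for $\|\cdot\|$.

### 3.1. Nets

**Lemma 2.** For $0<\delta\le1$, the set $S$ contains a $\delta$-net, for $\|\cdot\|$, of size at most $(12/\delta)^{4d}$.

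*Proof.* Put $\ell=\lceil448/\delta^4\rceil$ and $k=(14\ell)^d$. Let $G$ be one of the quadratic maps covering $\mathcal U$. Suppose that $S$ contains $k+1$ points $u_i=G(z_i)$ at pairwise distances greater than $\delta$. Consider the polynomials
$$q_i(z)=\Big(1-\tfrac14\|G(z)-u_i\|^2\Big)^{\ell d},\qquad z\in\mathbb R^d.$$
We have $q_i(z_i)=1$. For $j\ne i$, the inequality $e^y\ge y^2/2$ for $y\ge 0$ gives
$$0\le q_i(z_j)<e^{-\delta^2\ell d/4}\le(\delta^4\ell^2/32)^{-d}\le1/k.$$
So the matrix $(q_i(z_j))$ is strictly diagonally dominant, and the $k+1$ polynomials are linearly independent. But they have degree at most $4\ell d$, so they lie in a space of dimension
$$\binom{4\ell d+d}{d}\le\big(e(4\ell+1)\big)^d\le k,$$
a contradiction.

Hence a subset of $S$ with pairwise distances greater than $\delta$ has at most $e^dk\le(12/\delta)^{4d}$ points. A maximal such subset is a $\delta$-net. ∎

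### 3.2. Three Gaussian estimates

If $\|u\|=1$, then $|Xu|^2$ is a convex combination of squares of standard normal variables. By convexity,
$$\mathbb Ee^{a|Xu|^2}\le(1-2a)^{-1/2}\qquad\text{for every real }a<\tfrac12.\tag{1}$$
Markov's inequality with $a=-1/(2\eta^2)$ gives
$$\mathbb P(|Xu|\le\eta)\le2\eta\qquad(\eta>0).\tag{2}$$

Fix $t\in[0,1]$. For $u\in S$ define
$$g_u=\langle Xu,Z\rangle-t|Xu|^2.$$
Given $X$, this variable is normal with mean $-t|Xu|^2$ and standard deviation $|Xu|$. By (2), $|Xu|>1/4$ with probability at least $1/2$. Writing $\Phi$ for the standard normal distribution function, we get
$$\mathbb P(g_u\ge0)=\mathbb E\,\Phi(-t|Xu|)\le\tfrac14+\tfrac12\Phi(-t/4)\le\tfrac12-\tfrac t{24}.\tag{A}$$
When $|Xu|>\eta$, the conditional density of $g_u$ is at most $1/(2\eta)$. So (2) also gives
$$\mathbb P(|g_u-y|\le\eta^2)\le3\eta\qquad(y\in\mathbb R,\ \eta>0).\tag{B}$$
Finally, for each $u,v\in S$ there is a random variable $R\ge0$ with
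$$|g_u-g_v|\le\|u-v\|R^2,\qquad\mathbb ER^2\le4,\qquad\mathbb Ee^{R^2/16}\le\sqrt2.\tag{C}$$
To see this, assume $\|u-v\|>0$, since otherwise $R=0$ works. Put $w=(u-v)/\|u-v\|$. The variable $\gamma=\langle Xw,Z\rangle/|Xw|$ is standard normal, and
$$\frac{|g_u-g_v|}{\|u-v\|}=|\langle Xw,\,Z-tXu-tXv\rangle|\le|Xw|\big(|\gamma|+|Xu|+|Xv|\big).$$
The right side is at most $R^2:=|Xw|^2+\gamma^2+|Xu|^2+|Xv|^2$. Each of these four terms has mean one, and the exponential bound follows from convexity and (1) with $a=1/4$.

### 3.3. One uniform bound

Let $P_n$ denote the average over $n$ independent copies of $(X,Z)$.

**Proposition 3.** There is an absolute constant $C_0$ such that the following holds. Fix $t\in[0,1]$ and $h$ with $\sqrt{d/n}\le h\le1$. With probability at least $1-e^{-3nh^2}$,
$$P_n\{g_u\ge0\}\le\tfrac12-\tfrac t{24}+C_0h\qquad\text{for all }u\in S.$$

*Proof.* Replace the indicator by the ramp
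$$f_u=h^{-2}\int_{-h^2}^0\mathbf 1\{g_u\ge y\}\,dy.$$
This is an $h^{-2}$-Lipschitz function of $g_u$, and $\mathbf 1\{g_u\ge0\}\le f_u\le\mathbf 1\{g_u\ge-h^2\}$. By (A) and (B),
$$\mathbb Ef_u\le\tfrac12-\tfrac t{24}+3h.\tag{3}$$

*Links.* For $j\ge0$ put $\delta_j=2^{-12j}$, and let $S_j$ be a $(\delta_{j+1}/2)$-net from Lemma 2. It has at most $e^{48(j+1)d}$ points. A *link of level $0$* is a function $\xi=f_u$ with $u\in S_0$. A *link of level $j\ge1$* is a difference $\xi=f_u-f_v$ with $u\in S_j$, $v\in S_{j-1}$ and $\|u-v\|\le\delta_j$. Since $d\le nh^2$, there are at most $e^{96(j+1)nh^2}$ links of level $j$.

*One link.* We claim that, for an absolute constant $C_1$, every link of level $j$ satisfies
$$\mathbb Ee^{\lambda\xi}\le\exp(\lambda\mathbb E\xi+C_1h^2),\qquad\text{where }\lambda=2^jh.\tag{4}$$
Since $e^y\le1+y+y^2e^{|y|}$, it suffices to show that $\mathbb E[(\lambda\xi)^2e^{|\lambda\xi|}]\le C_1h^2$. For $j=0$ this follows from $|\lambda\xi|\le h\le1$.

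Let $j\ge1$. By (C), $|\xi|\le\min(1,\delta_jR^2/h^2)\le\sqrt{\delta_j}\,R/h$. Hence $|\lambda\xi|\le R$.

The indicators $\mathbf 1\{g_u\ge y\}$ and $\mathbf 1\{g_v\ge y\}$ can differ only if $|g_u-y|\le\eta^2$ or $|g_u-g_v|>\eta^2$. Take $\eta=2^{-4j}$. By (B), (C) and Markov's inequality, they differ with probability at most $3\eta+4\delta_j/\eta^2=7\cdot2^{-4j}$. Averaging over $y$ gives $\mathbb E\xi^4\le\mathbb E|\xi|\le7\cdot2^{-4j}$. Hence $\mathbb E(\lambda\xi)^4\le7h^4$.

Cauchy–Schwarz and the inequality $2R\le16+R^2/16$ now give
$$\mathbb E\big[(\lambda\xi)^2e^{|\lambda\xi|}\big]\le\big(7h^4\,\mathbb Ee^{2R}\big)^{1/2}\le C_1h^2,$$
which proves (4).

*All links.* Put $L=C_1+100$. By (4) and Markov's inequality applied to $e^{n\lambda P_n\xi}$, a link of level $j$ violates
$$P_n\xi-\mathbb E\xi\le L(j+1)2^{-j}h\tag{5}$$
with probability at most $e^{-100(j+1)nh^2}$. Since $nh^2\ge1$, the probability that some link violates (5) is at most
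$$\sum_{j\ge0}e^{-4(j+1)nh^2}\le e^{-3nh^2}.$$

Suppose that no link violates (5). Given $u\in S$, let $u_j$ be a nearest point of $S_j$. Then $f_{u_0}$ and the differences $f_{u_j}-f_{u_{j-1}}$ are links. Sum (5) over the levels $0,\dots,J$, and use (3) and $\sum_{j\ge 0}(j+1)2^{-j}=4$. This gives
$$P_nf_{u_J}\le\tfrac12-\tfrac t{24}+(3+4L)h.$$
As $J\to\infty$, the left side tends to $P_nf_u$, which is at least $P_n\{g_u\ge0\}$. ∎

### 3.4. Comparing depths

Generate the data by drawing a clean sample from $P_\theta$ and replacing each point, independently with probability $\epsilon$, by a draw from $Q$. By Markov's inequality, more than $5nh$ points are replaced with probability at most
$$(1+(e-1)\epsilon)^ne^{-5nh}\le e^{-3nh^2}.$$
Outside this event, the depth $D^*$ of the clean sample satisfies $|D-D^*|\le5h$ everywhere.

Set $K=24(2C_0+11)$. Apply Proposition 3 to the clean sample twice, with $t=0$ and with $t=Kh\le1$. The three exceptional events have total probability at most $3e^{-3nh^2}\le e^{-nh^2}$. Assume that none of them occurs.

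*The true parameter is deep.* For $u\in S$, the case $t=0$ applied to $-u$ gives
$$P_n\{\langle Xu,Z\rangle\ge0\}\ge1-P_n\{\langle X(-u),Z\rangle\ge0\}\ge\tfrac12-C_0h.$$
A direction in $\mathcal U$ is either a positive multiple of a point of $S$, or has $\|u\|=0$ and counts every clean point. Hence $D^*(\theta)\ge\frac12-C_0h$.

*Distant parameters are shallow.* Let $a\in\Theta$ satisfy $\|a-\theta\|\ge\sigma t$, where $t=Kh$. Then $u=(a-\theta)/\|a-\theta\|$ lies in $S$, and
$$\langle Xu,\,Y-Xa\rangle=\sigma\langle Xu,Z\rangle-\|a-\theta\|\,|Xu|^2\le\sigma g_u.$$
Hence $D^*(a)\le\frac12-\frac{Kh}{24}+C_0h=\frac12-(C_0+11)h$.

The clean depths differ by at least $11h$, and contamination changes each by at most $5h$. So $D(a)<D(\theta)$, and $a$ is not a maximizer. This proves Theorem 1. ∎

## 4. The other error bounds in Gao's paper

Gao states three further error bounds. Two follow from the argument above, and the third is false as stated. Nothing in this section is needed for Theorem 1.

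### 4.1. Elliptical errors ([9, Theorem 5.1])

Consider unconstrained multivariate regression with noise $\Gamma^{1/2}W$ independent of $x$. Assume that all unit marginals of $W$ have the same distribution function $F$, with a density that is at least $c_2>0$ on $[-c_1,c_1]$.

**Claim.** Theorem 1 holds with $d=pm$, $\sigma^2=\|\Gamma\|_{\rm op}$, and $K$ depending only on $c_1,c_2$.

*Proof.* First let $\Gamma=I$, and put $b=3/c_2$. We represent $W=\rho Z$, with $Z$ standard normal and $\rho>0$, in such a way that
$$\mathbb P(0\le\langle v,Z\rangle<\eta,\ \rho\le b)\ge c\eta\qquad(|v|=1,\ 0<\eta\le1).\tag{6}$$
Here $c>0$ depends only on $c_1,c_2$.

If $m=1$, take $Z=\Phi^{-1}(F(W))$. When $0<Z<c_1c_2$, we have $0<F(W)-\frac12\le Z$, and so $0<W\le Z/c_2$. Together with symmetry, this gives (6).

If $m\ge2$, spherical symmetry lets us write $W=|W|Z/|Z|$ with $Z$ independent of $|W|$. We may take $v$ to be the first coordinate vector. Write $Z=(Z_1,Z')$. If $|W_1|\le c_1$ and $|W|>b|Z'|$, then
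$$c_1\ge b|Z'||Z_1|/|Z|\ge b\min(|Z_1|,|Z_2|)/\sqrt2.$$
This has probability at most $3c_1/b=c_1c_2$. Since $\mathbb P(|W_1|\le c_1)\ge2c_1c_2$, the event $\{|W|\le b|Z'|\}$ has probability at least $c_1c_2$. It is independent of $Z_1$ and implies $\rho\le b$, so (6) holds.

Now redefine
$$g_u=\langle Xu,Z\rangle-t\,\mathbf 1\{\rho\le b\}\,|Xu|^2.$$
By (2) and (6), estimate (A) holds with $ct/8$ in place of $t/24$. Estimate (B) holds with $6\eta$, because $g_u$ always equals one of two variables that satisfy (B). Estimate (C) is unchanged. Proposition 3 used only these estimates and continuity in $u$, so it holds with new constants. If $\|a-\theta\|\ge bt$, the direction $u$ of Section 3.4 satisfies $\langle Xu,Y-Xa\rangle\le\rho g_u$. The comparison of depths therefore goes through.

For invertible $\Gamma$, transform responses, parameters and directions by $Y\mapsto\Gamma^{-1/2}Y$, $A\mapsto A\Gamma^{-1/2}$ and $U\mapsto U\Gamma^{1/2}$. This preserves depth, and $\|\Delta\|\le\sigma\|\Delta\Gamma^{-1/2}\|$.

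For singular $\Gamma$, let $\Pi$ be the projection onto its kernel. Given a candidate $A$, put $U=(A-B)\Pi$. If $\|U\|>0$, this direction counts only the clean points with $U^Tx_i=0$. Almost surely every proper subspace of the range of $\Sigma$ contains fewer than $p$ clean covariates, so $D^*(A)\le p/n\le h$ and $A$ is not a maximizer. For all other $A$, the clean residuals lie in the range of $\Gamma$, and we compare clean depths there. ∎

### 4.2. Gaussian graphical models ([9, Theorem 3.3])

This is a corollary of the sparse case, and we follow Gao's reduction. The clean law is $N(0,\Omega^{-1})$. The matrix $\Omega$ has eigenvalues in $[1/M,M]$ and at most $s$ nonzero entries in each column. Constants may depend on $M$. Let $d$ be the value for sparse regression, and let $h^2=d/n+\epsilon^2$ be small.

Regressing $x_j$ on $x_{-j}$ gives the coefficient $\beta_j=-\Omega_{-j,j}/\Omega_{jj}$ and the noise variance $1/\Omega_{jj}$. Compute the sparse depth estimator $\hat\beta_j$ from half of the sample. Let $\hat v_j$ be the median squared residual on the other half, divided by $q=\Phi^{-1}(3/4)^2$. Set $\hat\Omega_{jj}=1/\hat v_j$ and $\hat\Omega_{-j,j}=-\hat\beta_j/\hat v_j$.

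By Theorem 1, $\|\hat\beta_j-\beta_j\|=O(h)$ except with probability $e^{-d-n\epsilon^2/2}$. Gao's search set omits zero, but this is harmless. If $\beta_j=0$, a sufficiently small nonzero vector has the same clean residual signs, and hence the same clean depth.

Given the first half, the clean residuals are centred normal with variance $v_j=1/\Omega_{jj}+O(h^2)$. Apply Hoeffding's binomial tail bound to the numbers of squared residuals below the two thresholds $(1\pm Ch)qv_j$, with $C$ large. This gives $\hat v_j/v_j=1+O(h)$ except with probability $2e^{-nh^2}$.

The $\ell_1$ norms of $\beta_j$ and $\hat\beta_j-\beta_j$ are $O(\sqrt s)$ and $O(\sqrt s\,h)$, respectively. Since $3p\le e^{d/2}$, a union bound over $j$ gives
$$\max_j\sum_i|\hat\Omega_{ij}-\Omega_{ij}|=O(\sqrt s\,h)$$
with probability at least $1-e^{-nh^2/2}$. This is Gao's bound.

### 4.3. The nonparametric statement ([9, Theorem 3.1]) is false

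Here $x$ is uniform on $[0,1]$, $y\mid x\sim N(f(x),1)$, and $f$ lies in a Sobolev ball of smoothness $\alpha$. The statement is that
$$\|\hat f-f\|_{L^2}^2\le C\big(n^{-2\alpha/(2\alpha+1)}\vee\epsilon^2\big)$$
for all small $\epsilon$, with probability tending to one, uniformly in $f$ and $Q$. Its proof applies a Gaussian-design curvature argument to the Fourier design. In fact no estimator satisfies the bound, as the two-point method of [5] shows.

Let $H_k$ be the Fejér kernel of order $k>6C$. It is nonnegative, with $\int H_k=1$ and $\int H_k^2\ge2k/3$. Fix $\epsilon>0$ so small that $f=\epsilon H_k$ lies in the Sobolev ball. Then $\mathrm{TV}(P_0,P_f)\le\int|f|=\epsilon$.

The measure $(1-\epsilon)\max(P_0,P_f)$ therefore has mass at most one. Any probability measure above it is an $\epsilon$-contamination of both $P_0$ and $P_f$. Under such a law and for large $n$, the asserted bounds for $0$ and for $f$ would hold together with positive probability. The triangle inequality would then give $2k\epsilon^2/3\le4C\epsilon^2$, contradicting $k>6C$.
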